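\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title[Extinction in random environment without moment assumptions]{Extinction of branching processes in random environment without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a branching process in an i.i.d. random environment survives with positive probability. The classical answer of Smith and Wilkinson requires the logarithm of the mean offspring number to be integrable. We give a necessary and sufficient test which is valid for every law of the environment, infinite means included. It applies more generally to superadditive populations, such as two-sex processes and processes with emigration. We also find the order of growth of a surviving population and estimate the extinction probability of a large one.
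\end{abstract}

\maketitle

\section{Introduction and main results}

The oldest question about a branching process is whether the population is bound to die out. In a constant environment the answer is read off the mean number of children. Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK} let the offspring law change at random between generations. A second mechanism then appears: a population which tends to grow may be destroyed by a rare catastrophic generation. Much is now known about these processes (see the monograph \cite{KV}). Yet the competition between growth and catastrophes has been decided only under integrability assumptions or for special offspring laws.

Let $f,f_1,f_2,\ldots$ be i.i.d. random probability distributions on $\NN_0:=\NN\cup\{0\}$, where $\NN:=\{1,2,\ldots\}$. In a branching process in random environment (BPRE), given these distributions, the $Z_{n-1}$ individuals of generation $n-1$ reproduce independently according to $f_n$. Put
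\begin{equation*}
m:=\sum_{j\geq 0} jf[j]\in[0,\infty],\qquad \eta:=-\log (1-f[0]),
\end{equation*}
and leave aside the trivial case where $f[1]=1$ a.s. The theorem of Smith and Wilkinson \cite{Smith,SW} states that, if $\EE|\log m|<\infty$, survival has positive probability if and only if
\begin{equation}
\EE[\log m]>0\quad\text{and}\quad \EE[\eta]<\infty. \label{SW}
\end{equation}
Condition \eqref{SW} is still sufficient when $\EE[\log m]=+\infty$ \cite{AK}. Extinction is certain when the random walk with increments distributed as $\log m$ does not drift to $+\infty$ (see \cite{AGKV}). These results leave undecided the case
\begin{equation}
\EE[\log^+m]=\EE[\eta]=\infty, \label{open}
\end{equation}
in which both the good and the bad generations are too extreme for the law of large numbers.

For linear fractional offspring laws, Alsmeyer \cite{Als} treats this case by means of the Goldie--Maller criterion for perpetuities \cite{GM}; see \cite{AH} for power-fractional laws. That approach rests on the explicit iteration of the generating functions. Coffey and Tanny \cite{CT} characterise the survival of a supercritical process by the existence of a suitable random truncation of the offspring laws, which is not a test on the law of one generation. Hong and Zhang \cite{HZ} prove limit theorems with $\EE[\log m]=\infty$, working under the assumption $f[0]=0$. To our knowledge no general criterion covering \eqref{open} was available.

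We give here a criterion which needs no assumption on the law of the environment. Since the proof uses only one half of the branching property, we work in a wider setting. Call a transition kernel $Q$ on $\NN_0$ \emph{superadditive} if $Q(0,0)=1$ and
\begin{equation*}
Q(i+j,\cdot)\ \text{ stochastically dominates }\ Q(i,\cdot)*Q(j,\cdot),\qquad i,j\in\NN_0.
\end{equation*}
Let $Q,Q_1,Q_2,\ldots$ be i.i.d. random superadditive kernels. Given these kernels, let $\mathcal Z:=\{Z_n,\,n\geq0\}$ be the Markov chain whose $n$-th step is governed by $Q_n$. We write $\PP_z$ for the averaged law when $Z_0=z$; under it $\mathcal Z$ is a homogeneous Markov chain. Set
\begin{equation*}
\mathcal S:=\{Z_n\to\infty\},\qquad q(z):=\PP_z(Z_n=0\text{ for some }n).
\end{equation*}

A BPRE corresponds to $Q(j,\cdot)=f^{*j}$. Another example is a BPRE with emigration, where a random number of individuals, counted as part of the environment, is removed from each generation (see \cite{Grey} for a fixed offspring law). A third is the two-sex process of Daley \cite{Daley} with a superadditive mating function. Its extinction problem was solved in a constant environment by Daley, Hull and Taylor \cite{DHT}. In a random environment, Ma \cite{Ma} gave sufficient conditions for extinction and for survival, and the critical and subcritical regimes have recently been studied in \cite{ZS,Shk}.

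Our test is built from the following quantities. For a superadditive kernel $Q$ let
\begin{equation*}
M_j:=\sum_{y\geq0}yQ(j,y),\qquad r:=\sup_{j\geq 1}\frac{M_j}{j}\in[0,\infty],\qquad \Lambda_j(\lambda):=-\log\sum_{y\geq0}e^{-\lambda y}Q(j,y).
\end{equation*}
For a BPRE we have $r=m$. With $\inf\emptyset=\infty$, define
\begin{equation}
\phi(k):=\inf\{i\in\NN_0:\Lambda_{2^i}(2^{-k})\geq1\},\quad k\in\NN_0,\qquad Y:=\phi(0). \label{defphi}
\end{equation}
Roughly speaking, $2^{\phi(k)}$ parents are needed to leave $2^k$ descendants, and $2^Y$ parents are needed to leave any. Put $\psi(k):=\min(\phi(k),(k-1)^+)$ and define a deterministic sequence by
\begin{equation}
T(0):=0,\qquad T(k):=1+\sum_{j=0}^{k-1}\PP(\psi(k)=j)\,T(j),\quad k\in\NN. \label{defT}
\end{equation}
We call $T$ the \emph{descent time}, and set $T(\infty):=\infty$. It is computed from the law of a single generation. The first condition below concerns growth, and the second concerns catastrophes.

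\medskip
\textbf{Condition A}. Either $\EE[\log^+r]=\infty$, or $\EE[\log^-r]<\EE[\log^+r]<\infty$.

\medskip
\textbf{Condition B}. $\EE[T(Y)]<\infty$.

\begin{theorem}\label{T1}
Let the law of the superadditive kernel $Q$ be arbitrary.
\begin{itemize}
\item If Conditions A and B hold, then $\PP_z(\mathcal S)\to1$ as $z\to\infty$.
\item If one of them fails, then from every initial state $\mathcal Z$ a.s. reaches an absorbing state. In particular, $q\equiv1$ provided that $\PP_j(Z_1=j)<1$ for all $j\in\NN$.
\end{itemize}
\end{theorem}

We write $\asymp$ for equality up to positive constant factors for large values of the argument, and $\lg z:=\lfloor\log_2z\rfloor$, with $\lg0:=-\infty$. If $\EE[\log^+r]<\infty$, then $T(k)\asymp k$ by Lemma \ref{L_T}, and for a BPRE we recover \eqref{SW}. Otherwise $T(k)=o(k)$, so the population can withstand some catastrophes with $\EE[Y]=\infty$. The descent time also gives the scale on which a surviving population grows.

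\begin{theorem}\label{T2}
Under Conditions A and B, for every $z\in\NN$,
\begin{equation*}
\lim_{t\to\infty}\limsup_{n\to\infty}\PP_z\big(\mathcal S,\ T(\lg Z_n)\notin[n/t,\,tn]\big)=0.
\end{equation*}
\end{theorem}

This single statement covers exponential growth and the much faster growth caused by infinite means. Sharper limit theorems are known in particular cases \cite{Tanny,Darling,HZ}. The next result is a quantitative form of Theorem \ref{T1}. It may be compared with the estimates of \cite{DFK} for the supremum of a random walk with infinite mean.

\begin{theorem}\label{T3}
Let Conditions A and B hold and let $\beta\geq1$. There are $c,C\in(0,\infty)$ such that for all large $k$, with $t:=T(k)$,
\begin{equation}
c\,\EE[T(Y);T(Y)>2t]\leq q(2^k)\leq Ct^{-\beta}\Big(1+\EE\big[T(Y)\min(T(Y),t)^\beta\big]\Big). \label{qbounds}
\end{equation}
If moreover $0<\PP(T(Y)>s)\leq K\,\PP(T(Y)>2s)$ for some $K$ and all $s\geq1$, then
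\begin{equation*}
q(2^k)\asymp\EE[T(Y);T(Y)>T(k)].
\end{equation*}
\end{theorem}

For a BPRE, Condition B can often be replaced by an integral test. Introduce the truncated means
\begin{equation*}
m(y):=\sum_{j\geq0}\min(j,y)f[j],\qquad a(x):=1+\EE[\log^+m(e^x)],\quad x\geq0.
\end{equation*}

\begin{corollary}\label{C1}
Consider a BPRE with $\PP(f[0]=1)=0$ and $\PP(f[1]=1)<1$. Then $q(1)<1$ if and only if Conditions A and B hold. Furthermore,
\begin{equation}
\EE\left[\int_0^\eta\frac{dx}{a(x)}\right]<\infty\quad\Longrightarrow\quad\text{Condition B}\quad\Longrightarrow\quad\EE\left[\frac{\eta}{a(\eta)}\right]<\infty, \label{tests}
\end{equation}
and the three statements are equivalent if $\limsup_{x\to\infty}a(2x)/a(x)<2$.
\end{corollary}

The last test in \eqref{tests} resembles those of Erickson \cite{Eri} and of Goldie and Maller \cite{GM}, but here the offspring number is truncated instead of its mean. The difference matters. Example \ref{ex2} shows that, in contrast with \eqref{SW}, the joint law of $(m,\eta)$ does not determine survival. Example \ref{ex1} shows that neither implication in \eqref{tests} can be reversed in general.

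In the two-sex process the environment is the joint law of the numbers of daughters and sons of a couple, and $x$ females and $y$ males form $H(x,y)$ couples. We suppose that $H:\NN_0^2\to\NN_0$ is superadditive, not identically zero, and satisfies $H(x,0)=H(0,y)=0$. Given the environment, let $p$ be the smaller of the probabilities that a couple has at least one daughter and that it has at least one son.

\begin{corollary}\label{C2}
For the two-sex process, $\PP_z(\mathcal S)>0$ for some $z$ if and only if Condition A holds and $\EE[T(\lfloor-\log_2p\rfloor)]<\infty$. When $\EE[\log^+r]<\infty$, this amounts to $\EE[\log r]>0$ and $\EE[\log p]>-\infty$.
\end{corollary}

The idea of the proof is to follow, backwards in time, the population size needed to get through the coming generations. Such time reversals go back to \cite{SW} for BPRE, and to Loynes \cite{Loy} and Siegmund \cite{Sie} for monotone chains. On the logarithmic scale this size evolves by the maps $\phi$, up to errors with geometric tails. Survival then corresponds to the existence of a stationary law, which we study by Foster's drift argument \cite{Fos} (see \cite{DF} for test functions for random walks with infinite mean). In the scale $T$ the downward moves have mean size of order one. A moving average of $T$ keeps this property, and under Condition B it makes the mean upward move as small as we wish.

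Section \ref{sec_T} collects the properties of $\phi$ and $T$. In Section \ref{sec_dual} we construct the two dual chains which control $\mathcal Z$. The theorems are proved in Section \ref{sec_proof}, and Section \ref{sec_cor} contains the proofs of the corollaries and the examples. The constants $c,C\in(0,\infty)$ may differ between occurrences. Quantities attached to $Q_n$ are written $\phi_n,\psi_n,Y_n,r_n$.

\section{Estimates for the descent time}\label{sec_T}

We begin with a fixed superadditive kernel. The laws $Q(j,\cdot)$ increase stochastically with $j$. The sequences $M_j$ and $\Lambda_j(\lambda)$ are nondecreasing and superadditive in $j$, so that $M_j/j\to r$ by Fekete's lemma. Each $\Lambda_j$ is continuous, nondecreasing and concave on $[0,\infty)$, with $\Lambda_j(0)=0$ and $\Lambda_j(\lambda)/\lambda\uparrow M_j$ as $\lambda\downarrow0$. From $\Lambda_j\geq1-e^{-\Lambda_j}$ and Markov's inequality we get, for $y\in\NN$,
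\begin{equation}
Q(j,[y,\infty))\leq2\Lambda_j(1/y),\qquad Q(j,[0,y))\leq e^{1-\Lambda_j(1/y)}. \label{Markov}
\end{equation}

\begin{lemma}\label{L_phi}
If $r=0$, then $Q(j,0)=1$ for all $j$ and $\phi\equiv\infty$. If $r>0$, then $\phi$ is finite, tends to infinity, and satisfies
\begin{equation}
\phi(k)\leq\phi(k+1)\leq\phi(k)+1. \label{Lip}
\end{equation}
In this case $k-\phi(k)$ is nondecreasing, equals $-Y$ at $k=0$, and
\begin{equation}
\log_2r-1\leq\lim_{k\to\infty}(k-\phi(k))\leq\log_2r. \label{limphi}
\end{equation}
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r>0$. The inequalities
\begin{equation*}
\Lambda_j(\lambda/2)\leq\Lambda_j(\lambda)\leq2\Lambda_j(\lambda/2)\leq\Lambda_{2j}(\lambda/2)
\end{equation*}
give \eqref{Lip}. Since $\Lambda_j(2^{-k})\to0$ for each $j$, we have $\phi(k)\to\infty$.

Let $i\in\mathbb Z$ satisfy $2^i<r$, and choose $l\in\NN_0$ with $M_{2^l}>2^{l+i}$. For large $k$ we have $k-i\geq l$ and $\Lambda_{2^l}(2^{-k})\geq2^{l+i-k}$. Superadditivity then gives $\Lambda_{2^{k-i}}(2^{-k})\geq1$, that is, $\phi(k)\leq k-i$. This proves that $\phi$ is finite, as well as the lower bound in \eqref{limphi}. The upper bound follows from $1\leq\Lambda_{2^{\phi(k)}}(2^{-k})\leq2^{\phi(k)-k}r$.
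\end{proof}

In all cases $\psi$ is therefore a nondecreasing $1$-Lipschitz map of $\NN_0$ into itself. Set
\begin{equation*}
d(k):=\EE[k-\psi(k)]=\EE[\max(k-\phi(k),1)],\qquad k\in\NN.
\end{equation*}
This sequence is nondecreasing and at least $1$. In the next lemma the lower bound is the usual Wald estimate for a renewal function (compare with \cite{Eri}), and the upper bound is that of Karp, Upfal and Wigderson \cite{KUW}. We include the short proofs.

\begin{lemma}\label{L_T}
The function $T$ is nondecreasing, subadditive, $1$-Lipschitz and unbounded on $\NN_0$, and
\begin{equation}
\frac{k}{d(k)}\leq T(k)\leq\sum_{j=1}^k\frac1{d(j)},\qquad k\in\NN. \label{Tbounds}
\end{equation}
If $\EE[\log^+r]<\infty$, then $ck\leq T(k)\leq k$ for all $k$. Otherwise $T(k)=o(k)$.
\end{lemma}

\begin{proof}
Let $x_n(k):=\psi_n\circ\cdots\circ\psi_1(k)$, with $x_0(k)=k$, and let $\tau_k\leq k$ be the first $n$ such that $x_n(k)=0$. By \eqref{defT}, $T(k)=\EE[\tau_k]$. Each $x_n(\cdot)$ is nondecreasing and $1$-Lipschitz. The first property shows that $T$ is nondecreasing. The second gives $x_{\tau_l}(k+l)\leq k$, so that $T(k+l)\leq T(l)+T(k)$ by the strong Markov property. As $T(1)=1$, the function $T$ is $1$-Lipschitz. If $T$ had a finite limit $T_*$, then \eqref{defT} and $\psi(k)\to\infty$ would give $T_*=1+T_*$. Hence $T$ is unbounded.

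Write $x_n=x_n(k)$. Summing the decrements of this chain, we obtain
\begin{equation*}
k=\EE\Big[\sum_{n<\tau_k}d(x_n)\Big]\leq d(k)T(k).
\end{equation*}
Let $G(k)$ denote the sum in \eqref{Tbounds}, with $G(0)=0$. For $j\geq1$ we have $G(j)-G(\psi(j))\geq(j-\psi(j))/d(j)$, and the right-hand side has mean $1$. Summing the decrements of $G(x_n)$ gives $G(k)\geq T(k)$.

By Lemma \ref{L_phi} and monotone convergence, $d$ is bounded if $\EE[\log^+r]<\infty$ and tends to infinity otherwise. The last two claims now follow from \eqref{Tbounds}.
\end{proof}

\section{Dual chains}\label{sec_dual}

Let $U_1,U_2,\ldots$ be i.i.d. uniform on $(0,1)$ and independent of the environment. We construct $\mathcal Z$ for all initial states at once by setting
\begin{equation*}
Z_n:=F_n(Z_{n-1}),\qquad F_n(z):=\min\{y\in\NN_0:Q_n(z,[0,y])\geq U_n\}.
\end{equation*}
The maps $F_n$ are nondecreasing, so $Z_n$ is a nondecreasing function of $Z_0$. We first describe the possible long-term behaviours.

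\begin{lemma}\label{L_dich}
1) Almost surely, $\mathcal Z$ is bounded or tends to infinity.

2) If Condition A or Condition B fails, then a.s. $\mathcal Z$ reaches an absorbing state or tends to infinity.

3) If $\PP_z(\mathcal S)>0$ for some $z$, then $\PP_z(\mathcal S)\to1$ as $z\to\infty$.
\end{lemma}

\begin{proof}
A Markov chain on $\NN_0$ a.s. tends to infinity or enters a recurrent class. Let $\mathcal C\neq\{0\}$ be a recurrent class and let $j:=\min\mathcal C\geq1$. Since $\mathcal C$ is closed, $Q(j,[j,\infty))=1$ a.s. Hence $Q(z,[2j,\infty))=1$ a.s. for $z\geq2j$. Such states do not lead to $j$, so $\mathcal C\subset[j,2j)$, which proves 1).

If in addition $\mathcal C\neq\{j\}$, then $r\geq M_j/j\geq1$ a.s. and $\PP(r>1)>0$, so Condition A holds. Also $\Lambda_j(1)\geq j\geq1$ a.s., so $Y$ is bounded and Condition B holds. This proves 2).

The function $z\mapsto\PP_z(\mathcal S)$ is nondecreasing. By L\'evy's zero-one law its value at $Z_n$ tends to $1$ a.s. on $\mathcal S$. This gives 3).
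\end{proof}

In the remainder of this section we suppose that $Y<\infty$ a.s. Let
\begin{equation*}
W_n:=\min\{w\in\NN:2^{1-w}<\min(U_n,1-U_n)\},
\end{equation*}
and let $W$ be a copy of $W_1$ independent of the environment. This variable has moments of all orders, $W\geq3$, and $\PP(W=3)=1/2$. Define nondecreasing $1$-Lipschitz maps of $\NN_0$ by
\begin{equation*}
\Phi_n^+(k):=\phi_n(k)+W_n,\qquad\Phi_n^-(k):=\max(\phi_n(k)-W_n-1,\,0).
\end{equation*}
The \emph{dual chains} started from $k$ are $\xi_n^\pm(k):=\Phi_n^\pm\circ\cdots\circ\Phi_1^\pm(k)$.

\begin{lemma}\label{L_dual}
For all $n\in\NN$, $k\in\NN_0$ and all initial states,
\begin{equation}
\Phi_1^+\circ\cdots\circ\Phi_n^+(k)\leq\lg Z_0\ \Longrightarrow\ Z_n\geq2^k\ \Longrightarrow\ \Phi_1^-\circ\cdots\circ\Phi_n^-(k)\leq\lg Z_0. \label{path}
\end{equation}
Consequently,
\begin{equation}
\PP(\xi_n^+(k)\leq\lg z)\leq\PP_z(Z_n\geq2^k)\leq\PP(\xi_n^-(k)\leq\lg z). \label{dual}
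\end{equation}
\end{lemma}

\begin{proof}
Consider one step and drop the index. Note that $F(z)\geq2^k$ if and only if $Q(z,[0,2^k))<U$.

If $\lg z\geq\phi(k)+W$, then $\Lambda_z(2^{-k})\geq2^W$ by superadditivity. By \eqref{Markov},
\begin{equation*}
Q(z,[0,2^k))\leq e^{1-2^W}\leq2^{1-W}<U,
\end{equation*}
so $\lg F(z)\geq k$.

If $\lg F(z)\geq k$, then $z\geq1$ and $Q(z,[2^k,\infty))>1-U>2^{1-W}$. By \eqref{Markov}, $\Lambda_z(2^{-k})\geq2^{-W}$. Hence $\Lambda_{2^Wz}(2^{-k})\geq1$ and $\phi(k)\leq\lg z+1+W$. This means that $\lg z\geq\Phi^-(k)$.

Iterating the two implications gives \eqref{path}. Reversing the order of i.i.d. maps does not change the law of their composition, whence \eqref{dual}.
\end{proof}

We shall use twice the following identity. If $V$ and $V'$ are finite nonnegative random variables with the same law, then
\begin{equation}
\EE[(V'-V)^+]=\EE[(V-V')^+]\in[0,\infty]. \label{balance}
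\end{equation}
It is obtained by integrating the equality $\PP(V\leq s<V')=\PP(V'\leq s<V)$ over $s\geq0$. We now derive the bounds which come from the chain $\xi^-$.

\begin{lemma}\label{L_lower}
Put $c_0:=2+\EE[W]$.

1) If $z\in\NN$ and $T(k)>T(\lg z)$, then $\PP_z(Z_n\geq2^k)\leq c_0n/(T(k)-T(\lg z))$.

2) If $\PP_z(\mathcal S)>0$ for some $z$, then for all large $k$
\begin{equation}
\EE\big[(T(Y)-T(k)-4)^+\big]\leq4c_0\,q(2^k). \label{lowerq}
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi_1\geq\psi_1$ and $T$ is nondecreasing and $1$-Lipschitz, $T(\Phi_1^-(j))\geq T(\psi_1(j))-W_1-1$. The variable $T(j)-T(\psi_1(j))$ is nonnegative, and its mean is at most $1$ by \eqref{defT}. Thus
\begin{equation}
\EE\big[(T(j)-T(\Phi_1^-(j)))^+\big]\leq c_0,\qquad j\in\NN_0. \label{down}
\end{equation}
Summing over $n$ steps gives $\EE[(T(k)-T(\xi_n^-(k)))^+]\leq c_0n$. Claim 1) follows from \eqref{dual} and Markov's inequality.

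To prove 2), let $X$ be the limit of the nondecreasing sequence $\Phi_1^-\circ\cdots\circ\Phi_n^-(0)$. If the process started from $2^k$ never hits $0$, then $X\leq k$ by \eqref{path}. Hence $\PP(X>k)\leq q(2^k)$, and $X<\infty$ a.s. by Lemma \ref{L_dich}.3). Define $X'$ in the same way from $\Phi_2^-,\Phi_3^-,\ldots$ It has the law of $X$ and is independent of $(Q_1,W_1)$. A convergent sequence of integers is eventually constant, so $X=\Phi_1^-(X')$ a.s.

Let $h(j):=(T(j)-T(k))^+$, which vanishes for $j\leq k$. By \eqref{down},
\begin{equation*}
\EE[(h(X')-h(X))^+]\leq c_0\PP(X'>k)\leq c_0\,q(2^k).
\end{equation*}
On the event $\{X'\leq k,\,W_1=3\}$ we have $h(X')=0$ and $X\geq(Y_1-4)^+$. This event is independent of $Y_1$, and for large $k$ its probability is at least $1/4$. Therefore
\begin{equation*}
\EE[(h(X)-h(X'))^+]\geq\tfrac14\,\EE\big[(T(Y)-T(k)-4)^+\big].
\end{equation*}
The left-hand sides of the last two displays are equal by \eqref{balance}.
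\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{sec_proof}

It remains to show that the upper dual chain is stable under Conditions A and B. When $\EE[\log^+r]<\infty$ the error $W$ may exceed the drift, and we then group the generations into blocks.

This is possible because the product of two superadditive kernels $Q,Q'$ is superadditive. Indeed, if $h$ is bounded and nondecreasing, then so is $Q'h$, and
\begin{align*}
QQ'h(i+j)&\geq\sum_{x,y}Q(i,x)Q(j,y)\,Q'h(x+y)\\
&\geq\sum_{x',y'}QQ'(i,x')\,QQ'(j,y')\,h(x'+y').
\end{align*}
If the growth rates $r,r'$ of $Q,Q'$ are finite, that of $QQ'$ is at least $rr'$. To see this, note that $M'_y\geq(y/i-1)M'_i$, so the mean of $QQ'(j,\cdot)$ is at least $(M_j/i-1)M'_i$. Then divide by $j$, let $j\to\infty$ and take the supremum over $i$.

For $b\in\NN$ we mark with a tilde the quantities attached to $\tilde Q:=Q_1\cdots Q_b$, and we put $\Phi(k):=\tilde\phi(k)+W$. This is one step of the upper dual chain of the process $\{Z_{bn},\,n\geq0\}$.

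\begin{lemma}\label{L_Lyap}
Let Conditions A and B hold and let $\varepsilon\in(0,1/2]$. There are $b,L\in\NN$ and a nondecreasing function $g:\NN_0\to[0,\infty)$ with $cT-C\leq g\leq CT$ such that $\tilde Y<\infty$ a.s. and
\begin{equation}
g(\Phi(k))\leq g(k)-D(k)+\Delta,\qquad k\geq L. \label{drift}
\end{equation}
Here $D(k)$ and $\Delta$ are functions of $(Q_1,\ldots,Q_b,W)$ satisfying
\begin{equation*}
0\leq D(k)\leq g(k),\quad\EE[D(k)]\geq1,\quad0\leq\Delta\leq C\Big(W+\sum_{l=1}^bT(Y_l)\Big),\quad\EE[\Delta]\leq\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Condition B implies that $Y<\infty$ a.s.

\emph{The case $\EE[\log^+r]=\infty$.} Take $b=1$ and drop the index. For $L\in\NN$ let
\begin{equation*}
g(k):=\frac1L\sum_{i=0}^{L-1}T((k-i)^+),
\end{equation*}
so that $T-L\leq g\leq T$. By telescoping and subadditivity,
\begin{equation*}
g(k+1)-g(k)=\frac{T(k+1)-T((k+1-L)^+)}{L}\leq\frac{T(L)}L.
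\end{equation*}
Applying subadditivity to each term of $g$ as well, we get
\begin{equation}
g(k+l)-g(k)\leq\min\big(T(l),\,lT(L)/L\big),\qquad k,l\in\NN_0. \label{gincr}
\end{equation}
Put $R:=Y+1+W$. Since $\phi(k)\leq k+Y$, we have $\Phi(k)\leq\psi(k)+R$. By \eqref{gincr}, inequality \eqref{drift} holds with
\begin{equation*}
D(k):=g(k)-g(\psi(k)),\qquad\Delta:=\min\big(T(R),\,RT(L)/L\big).
\end{equation*}
Clearly $0\leq D(k)\leq g(k)$. For $0\leq i<L\leq k$, the Lipschitz property gives $(\psi(k)-i)^+\leq\psi(k-i)$, and so by \eqref{defT}
\begin{equation*}
\EE\big[T((\psi(k)-i)^+)\big]\leq T(k-i)-1.
\end{equation*}
Averaging over $i$ yields $\EE[D(k)]\geq1$. Finally, $\Delta\leq T(Y)+1+W$, which is integrable, and $T(L)/L\to0$ by Lemma \ref{L_T}. By dominated convergence, $\EE[\Delta]\leq\varepsilon$ for large $L$.

\emph{The case $\EE[\log^+r]<\infty$.} Now $ck\leq T(k)\leq k$, so $\EE[Y]<\infty$. By Condition A, $\log_2r$ is integrable with mean $\mu>0$.

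We first bound $\tilde Y$. We have $\Phi_l^+(k)\leq k+Y_l+W_l$, and the event $\{W_1=\cdots=W_b=3\}$ has probability $2^{-b}$ and is independent of the environment. Hence \eqref{path} shows that $\tilde Q(z,\NN)\geq2^{-b}$ for $z=2^{Y_1+\cdots+Y_b+3b}$. By \eqref{Markov}, $\tilde\Lambda_z(1)\geq2^{-b-1}$, and superadditivity gives
\begin{equation}
\tilde Y\leq Y_1+\cdots+Y_b+4b+1. \label{Ytilde}
\end{equation}

Let $S_b:=\log_2(r_1\cdots r_b)\leq\log_2\tilde r$ and $s:=b\mu/2$. Since $S_b/b\to\mu$ in $L^1$, we may fix $b$ such that
\begin{equation*}
\EE[(S_b-1)^+]>s,\qquad\EE[(S_b-1)^-]+\EE[W]<\varepsilon s.
\end{equation*}
By Lemma \ref{L_phi}, the sequence $k-\tilde\phi(k)$ increases from the integrable variable $-\tilde Y$ to a limit which is at least $S_b-1$. By monotone and dominated convergence, there is $L\in\NN$ such that
\begin{equation*}
\EE[(L-\tilde\phi(L))^+]\geq s,\qquad\EE[(L-\tilde\phi(L))^-]+\EE[W]\leq\varepsilon s.
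\end{equation*}
Set
\begin{equation*}
g(k):=\frac ks,\qquad D(k):=\frac{(k-\tilde\phi(k))^+}{s},\qquad\Delta:=\frac{(L-\tilde\phi(L))^-+W}{s}.
\end{equation*}
The monotonicity of $k-\tilde\phi(k)$ gives \eqref{drift} and $\EE[D(k)]\geq1$ for $k\geq L$. The upper bound on $\Delta$ follows from $\Delta\leq(\tilde Y+W)/s$ and \eqref{Ytilde}. The other properties are immediate.
\end{proof}

By monotonicity, \eqref{drift} also gives
\begin{equation}
g(\Phi(k))\leq g(L)+\Delta,\qquad k<L. \label{small}
\end{equation}

\begin{lemma}\label{L_upper}
In the setting of Lemma \ref{L_Lyap}, the chain generated by i.i.d. copies of $\Phi$ has a stationary distribution $\pi$. For all $i,k\in\NN_0$ and $n\in\NN$,
\begin{equation}
\PP_{2^i}(Z_{bn}<2^k)\leq\frac{2g(k)}n+\pi((i-L,\infty)). \label{upper}
\end{equation}
Moreover,
\begin{equation}
q(2^i)\leq1-\PP_{2^i}(\mathcal S)\leq\pi((i-L,\infty)). \label{upperq}
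\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_n$ be this chain, started from $k$. By \eqref{drift} and \eqref{small},
\begin{equation*}
\EE[g(\Phi(j))]\leq g(j)-\tfrac12+(g(L)+1)\mathbf 1_{\{j<L\}},\qquad j\in\NN_0.
\end{equation*}
Therefore
\begin{equation*}
0\leq\EE[g(\xi_n)]\leq g(k)-\frac n2+(g(L)+1)\sum_{l<n}\PP(\xi_l<L).
\end{equation*}
It follows that $\PP(\xi_l=j)$ does not tend to zero for some $j<L$. This state is positive recurrent, so a stationary distribution $\pi$ exists.

Let $\tau:=\inf\{n\geq0:\xi_n<L\}$. The sequence $g(\xi_{n\wedge\tau})+(n\wedge\tau)/2$ is a supermartingale, so $\EE[\tau]\leq2g(k)$. The maps $\Phi$ are nondecreasing and $1$-Lipschitz. Hence a chain started below $L$ never exceeds by more than $L$ a stationary chain driven by the same maps. The strong Markov property at $\tau$ gives
\begin{equation*}
\PP(\xi_n>i)\leq\PP(\tau>n)+\pi((i-L,\infty)).
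\end{equation*}
Now \eqref{upper} follows from \eqref{dual}, applied to $\{Z_{bn},\,n\geq0\}$.

Letting $n\to\infty$ and then $k\to\infty$ in \eqref{upper}, we get $\PP_{2^i}(\sup_nZ_n<\infty)\leq\pi((i-L,\infty))$. Together with Lemma \ref{L_dich}.1), this proves \eqref{upperq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion follows from \eqref{upperq} and monotonicity in the initial state.

For the second, by Lemma \ref{L_dich}.2) it suffices to show that both conditions hold whenever $\PP_z(\mathcal S)>0$ for some $z$. A generation with $r_n=0$ kills the whole population, so necessarily $r>0$ and $Y<\infty$ a.s. Then \eqref{lowerq} gives Condition B.

Suppose that Condition A fails. Then $r<\infty$ a.s., and $\EE[\log r]$ exists in $[-\infty,0]$. Hence $\liminf_n r_1\cdots r_n<\infty$ a.s. Given the environment, $Z_n/(r_1\cdots r_n)$ is a nonnegative supermartingale, so it is a.s. bounded. Thus $\liminf_nZ_n<\infty$ a.s., which contradicts $\PP_z(\mathcal S)>0$.
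\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{L_lower}.1), applied to the least $k$ with $T(k)>tn$, gives
\begin{equation*}
\limsup_{n\to\infty}\PP_z(Z_n>0,\ T(\lg Z_n)>tn)\leq c_0/t.
\end{equation*}

Next let $k$ be the least integer with $T(k)\geq n/t$, so that $g(k)\leq C(n/t+1)$. If $Z_n>0$ and $T(\lg Z_n)<n/t$, then $Z_n<2^k$. Fix $i,N\in\NN$, and for large $n$ write $n=n_0+bn'$ with $N\leq n_0<N+b$. The Markov property at time $n_0$, monotonicity and \eqref{upper} yield
\begin{equation*}
\limsup_{n\to\infty}\PP_z\big(\mathcal S,\ T(\lg Z_n)<n/t\big)\leq\PP_z\Big(\mathcal S,\ \inf_{l\geq N}Z_l<2^i\Big)+\frac{Cb}t+\pi((i-L,\infty)).
\end{equation*}
It remains to let $t$, then $N$, and then $i$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $t\geq8$ and $T(Y)>2t$, then $T(Y)-t-4\geq T(Y)/4$. Thus the lower bound in \eqref{qbounds} follows from \eqref{lowerq}.

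For the upper bound we use Lemmas \ref{L_Lyap} and \ref{L_upper} with $\varepsilon=2^{-2\beta-2}$. Put
\begin{equation*}
u(v):=\min(v/t,1)^\beta,\qquad h(v):=\int_0^vu(s)\,ds,\qquad v\geq0.
\end{equation*}
The function $h$ is nondecreasing, convex and $1$-Lipschitz, with $h(0)=0$ and $h(v)\geq2^{-\beta-1}vu(v)$. Also $u(v+w)\leq2^\beta(u(v)+u(w))$. Consequently, for $0\leq\delta\leq v$ and $w\geq0$,
\begin{equation}
h(v-\delta+w)-h(v)\leq-2^{-\beta-1}\delta u(v)+2^\beta w\,(u(v)+u(w)). \label{convex}
\end{equation}

Let $X$ have law $\pi$ and be independent of $(Q_1,\ldots,Q_b,W)$. Put $V:=g(X)$, $V':=g(\Phi(X))$ and $\Delta_*:=g(L)+\Delta$. The variables $V$ and $V'$ have the same law, and $(h(V')-h(V))^+\leq\Delta_*$ is integrable. By \eqref{balance}, $h(V')-h(V)$ is integrable with mean zero.

On $\{X\geq L\}$ we bound this difference by \eqref{drift} and \eqref{convex}. On $\{X<L\}$ it is at most $\Delta_*u(\Delta_*)$ by \eqref{small}. Since $\EE[D(j)]\geq1$ for $j\geq L$ and $2^\beta\EE[\Delta]\leq2^{-\beta-2}$, we obtain
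\begin{equation*}
2^{-\beta-2}\,\EE[u(V);X\geq L]\leq(2^\beta+1)\,\EE[\Delta_*u(\Delta_*)].
\end{equation*}
We have $\Delta_*\leq C\max(W,T(Y_1),\ldots,T(Y_b))$, and $u(\lambda v)\leq\lambda^\beta u(v)$ for $\lambda\geq1$. Hence
\begin{equation*}
\EE[u(V);X\geq L]\leq C\Big(t^{-\beta}\EE[W^{\beta+1}]+\EE[T(Y)u(T(Y))]\Big),
\end{equation*}
with $C$ independent of $t$. For large $k$, the event $\{X>k-L\}$ implies $X\geq L$ and $V\geq g(k-L)\geq ct$, so that $u(V)$ is bounded below by a positive constant. The upper bound in \eqref{qbounds} now follows from \eqref{upperq}.

For the last assertion write $G(s):=\PP(T(Y)>s)$ and take $\beta:=\max(1,\log_2K)$. Then $s^\beta G(s)\leq Kt^\beta G(t)$ for $1\leq s\leq t$. In particular, $t^\beta G(t)\geq G(1)/K>0$. Thus
\begin{equation*}
1+\EE[\min(T(Y),t)^{\beta+1}]\leq2+(\beta+1)\int_1^ts^\beta G(s)\,ds\leq Ct^{\beta+1}G(t).
\end{equation*}
As $tG(t)\leq\EE[T(Y);T(Y)>t]$, the right-hand side of \eqref{qbounds} is at most $C\,\EE[T(Y);T(Y)>t]$. For the left-hand side,
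\begin{equation*}
\EE[T(Y);T(Y)>2t]=2tG(2t)+2\int_t^\infty G(2s)\,ds\geq\frac2K\,\EE[T(Y);T(Y)>t].\qedhere
\end{equation*}
\end{proof}

\section{Proofs of the corollaries and examples}\label{sec_cor}

To deduce the corollaries we only have to identify $\phi$, or $Y$, up to a bounded error.

\begin{proof}[Proof of Corollary \ref{C1}]
The branching property gives $1-q(z)\leq z(1-q(1))$. Since $\PP(f[1]=1)<1$, no positive state is absorbing. The first assertion thus follows from Theorem \ref{T1}.

Here $\Lambda_j=j\Lambda_1$, so \eqref{defphi} gives $2^{-\phi(k)}\leq\min(\Lambda_1(2^{-k}),1)<2^{1-\phi(k)}$. Apply the inequalities $\frac12\min(x,1)\leq1-e^{-x}\leq\min(x,1)$ to both sides of
\begin{equation*}
1-e^{-\Lambda_1(2^{-k})}=\sum_{j\geq0}\big(1-e^{-j2^{-k}}\big)f[j].
\end{equation*}
We find that $2^{-\phi(k)-1}\leq2^{-k}m(2^k)\leq2^{2-\phi(k)}$, and therefore
\begin{equation}
|k-\phi(k)-\log_2m(2^k)|\leq2. \label{phim}
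\end{equation}
Hence $c\,a(k\log2)\leq d(k)\leq C\,a(k\log2)$ for all $k\in\NN$. Taking $k=0$ in \eqref{phim} gives $|Y-\eta/\log2|\leq2$, so $T(Y)$ differs from $T(\lfloor\eta/\log2\rfloor)$ by at most $3$. Since $a$ is nondecreasing and at least $1$, \eqref{Tbounds} yields
\begin{equation*}
c\,\frac{\eta}{a(\eta)}-C\leq T(Y)\leq C\int_0^\eta\frac{dx}{a(x)}+C.
\end{equation*}
This proves \eqref{tests}.

Finally, suppose that $a(2x)\leq\theta a(x)$ for $x\geq x_0>0$, where $\theta<2$. Splitting the integral at the points $2^{-j}x\geq x_0$, we get
\begin{equation*}
\int_0^x\frac{ds}{a(s)}\leq2x_0+\frac{x}{a(x)}\sum_{j\geq1}(\theta/2)^j.
\end{equation*}
So the last statement in \eqref{tests} implies the first.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The kernel is superadditive because $H$ is. If $p=0$, then $Y=\infty$. Let $p>0$. Since $1-e^{-\Lambda_j(1)}\leq Q(j,\NN)\leq jp$, we have $2^Yp\geq1/2$.

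The function $H$ is nondecreasing, so $H(l,l)\geq1$ for some fixed $l\in\NN$. Let $j$ be the least power of two with $jp\geq32l$. By Chebyshev's inequality for binomial variables, $j$ couples have fewer than $l$ daughters with probability at most $1/8$, and likewise for sons. Hence $Q(j,\NN)\geq3/4$, and $\Lambda_{4j}(1)\geq1$ by \eqref{Markov}. Therefore $2^Yp\leq256l$.

Thus $|Y+\log_2p|$ is bounded by a constant. The claims follow from Theorem \ref{T1} and Lemma \ref{L_T}.
\end{proof}

In our first example catastrophes strike a population whose offspring law has infinite mean. The weight of the tail of that law decides how severe they may be.

\begin{example}\label{ex1}
Let $f=(1-e^{-\eta})\delta_0+e^{-\eta}\nu$, where $\eta\geq0$ is a finite random variable and $\nu$ is a fixed law on $\NN$ with infinite mean. Condition A holds, and $m(y)=e^{-\eta}\sum_{j=1}^y\nu([j,\infty))$ for $y\in\NN$.

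1) If $\nu([y,\infty))\asymp1/y$, then $a(x)\sim\log x$. By Corollary \ref{C1}, $q(1)<1$ if and only if $\EE[\eta/\log(2+\eta)]<\infty$.

2) If $\nu([y,\infty))\asymp y^{-\alpha}$ with $0<\alpha<1$, then $q(1)<1$ if and only if $\EE[\log(1+\eta)]<\infty$.

3) If $\nu([y,\infty))\asymp1/\log y$, then $q(1)<1$ if and only if $\EE[\log^*\eta]<\infty$. Here $\log^*x$ is the number of iterations of the logarithm needed to bring $x$ to a value at most $1$.

To check 2) and 3), note that \eqref{phim} gives $\phi(k)=\eta/\log2+w(k)+O(1)$, with $w(k)=\alpha k$ and $w(k)=\log_2k$ respectively. So there are $C$ and a large $k_0$ such that, for $k\geq k_0$, we always have $\psi(k)\geq w(k)-C$, while $\psi(k)\leq w(k)+C$ with probability at least $1/2$. Let $I_\pm(k)$ be the number of iterations of $w\pm C$ needed to bring $k$ below $k_0$. Then $I_-(k)\leq T(k)\leq2I_+(k)+k_0$. Thus $T(k)\asymp\log k$ in case 2) and $T(k)\asymp\log^*k$ in case 3).

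In both cases $a(x)\asymp x$. Hence 2) shows that the last condition in \eqref{tests} is not sufficient in general, and 3) shows that the first is not necessary.
\end{example}

In the second example all offspring laws have finite support, and all their means are at least $e$.

\begin{example}\label{ex2}
Let $\eta$ and $\zeta$ be independent, with $\PP(\eta>x)=x^{-3/4}$ and $\PP(\zeta>x)=x^{-1/2}$ for $x\geq1$. Put $N:=\lceil e^{\eta+\zeta}\rceil$ and
\begin{align*}
f^{(1)}&:=(1-e^{-\eta})\delta_0+e^{-\eta}\delta_N,\\
f^{(2)}&:=(1-e^{-\eta})\delta_0+e^{-\eta}\big((1-2^{-N})\delta_1+2^{-N}\delta_{1+(N-1)2^N}\big).
\end{align*}
The two laws have the same mass at zero and the same mean $m=Ne^{-\eta}\geq e^\zeta$, and both satisfy \eqref{open}.

For $f^{(1)}$ we have $\log m(e^x)=\min(\zeta,x-\eta)+O(1)$. Since $\EE[\min(\zeta,x)]\sim2\sqrt x$, dominated convergence gives $a(x)\sim2\sqrt x$. As $\EE[\sqrt\eta]<\infty$, the process survives with positive probability by Corollary \ref{C1}.

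For $f^{(2)}$ and $y\geq1$ we have $m(y)\leq1+\min(N,y2^{-N})\leq2+\log_2y$. Hence $a(x)=O(\log x)$ and $\EE[\eta/a(\eta)]=\infty$. This process dies out almost surely.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGKV} V. I. Afanasyev, J. Geiger, G. Kersting and V. A. Vatutin. Criticality for branching processes in random environment. \emph{Ann. Probab.} 33 (2005), 645--673.

\bibitem{Als} G. Alsmeyer. Linear fractional Galton--Watson processes in random environment and perpetuities. arXiv:2109.15007.

\bibitem{AH} G. Alsmeyer and V. H. Hoang. Power-fractional distributions and branching processes. arXiv:2503.18563.

\bibitem{AK} K. B. Athreya and S. Karlin. On branching processes with random environments, I: Extinction probabilities. \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

\bibitem{CT} J. Coffey and D. Tanny. A necessary and sufficient condition for noncertain extinction of a branching process in a random environment (BPRE). \emph{Stochastic Process. Appl.} 16 (1984), 189--197.

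\bibitem{Daley} D. J. Daley. Extinction conditions for certain bisexual Galton--Watson branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 315--322.

\bibitem{DHT} D. J. Daley, D. M. Hull and J. M. Taylor. Bisexual Galton--Watson branching processes with superadditive mating functions. \emph{J. Appl. Probab.} 23 (1986), 585--600.

\bibitem{Darling} D. A. Darling. The Galton--Watson process with infinite mean. \emph{J. Appl. Probab.} 7 (1970), 455--456.

\bibitem{DF} D. Denisov and S. Foss. On transience conditions for Markov chains and random walks. \emph{Siberian Math. J.} 44 (2003), 44--57.

\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov. Tail asymptotics for the supremum of a random walk when the mean is not finite. \emph{Queueing Syst.} 46 (2004), 15--33.

\bibitem{Eri} K. B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.

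\bibitem{Fos} F. G. Foster. On the stochastic matrices associated with certain queuing processes. \emph{Ann. Math. Statist.} 24 (1953), 355--360.

\bibitem{GM} C. M. Goldie and R. A. Maller. Stability of perpetuities. \emph{Ann. Probab.} 28 (2000), 1195--1218.

\bibitem{Grey} D. R. Grey. Supercritical branching processes with density independent catastrophes. \emph{Math. Proc. Cambridge Philos. Soc.} 104 (1988), 413--416.

\bibitem{HZ} W. Hong and X. Zhang. Asymptotic behaviour of heavy-tailed branching processes in random environments. arXiv:1811.07317.

\bibitem{KUW} R. M. Karp, E. Upfal and A. Wigderson. The complexity of parallel search. \emph{J. Comput. System Sci.} 36 (1988), 225--253.

\bibitem{KV} G. Kersting and V. Vatutin. \emph{Discrete Time Branching Processes in Random Environment}. ISTE and Wiley, 2017.

\bibitem{Loy} R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

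\bibitem{Ma} S. Ma. Bisexual Galton--Watson branching processes in random environments. \emph{Acta Math. Appl. Sin. Engl. Ser.} 22 (2006), 419--428.

\bibitem{Shk} A. Shklyaev. Survival probability of Markov linear recurrence sequence in a random environment: subcritical case. arXiv:2606.07194.

\bibitem{Sie} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976), 914--924.

\bibitem{Smith} W. L. Smith. Necessary conditions for almost sure extinction of a branching process with random environment. \emph{Ann. Math. Statist.} 39 (1968), 2136--2140.

\bibitem{SW} W. L. Smith and W. E. Wilkinson. On branching processes in random environments. \emph{Ann. Math. Statist.} 40 (1969), 814--827.

\bibitem{Tanny} D. Tanny. Limit theorems for branching processes in a random environment. \emph{Ann. Probab.} 5 (1977), 100--116.

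\bibitem{ZS} A. P. Zhiyanov and A. V. Shklyaev. On asymptotic behavior of extinction moment of critical bisexual branching process in random environment. arXiv:2411.07737.

\end{thebibliography}

\end{document}
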